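\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mt}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sse}{\subseteq}
\newcommand{\es}{\varnothing}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\scr}[1]{\mathcal{#1}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\res}{{\restriction}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{On the piecewise tightness, $G_\kappa$-covers, and a conjecture of Juh\'asz and van Mill}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define the piecewise tightness $pt(X)$ of a space $X$ and prove that $L(X^c_\kappa)\leq 2^{L(X)pt(X)\cdot\kappa}$ for every space $X$. This improves Carlson's bound, in which the weak tightness $wt(X)\geq pt(X)$ appears. For compacta the density requirement in the definition of $wt(X)$ disappears altogether. We then show that a power homogeneous compactum covered by $\kappa^+$ subspaces of tightness at most $\kappa$ has cardinality at most $2^\kappa$. This proves the conjecture of Juh\'asz and van Mill on $\sigma$-countably tight homogeneous compacta, even with $\aleph_1$ subspaces in place of countably many. The statement for $\aleph_2$ subspaces is consistently false. It follows that the bound $|X|\leq 2^{wt(X)}$ for homogeneous or power homogeneous compacta is independent of ZFC. The bound $|X|\leq 2^{wt(X)\pi\chi(X)}$ for power homogeneous compacta is proved in ZFC.
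\end{abstract}

\maketitle

\section{Introduction.}

De la Vega \cite{DLV} proved in 2006 that $|X|\leq 2^{t(X)}$ for every homogeneous compactum $X$. Arhangel'ski\u{\i}, van Mill, and Ridderbos \cite{AVR} extended this to compacta that are \emph{power homogeneous}, meaning that $X^\mu$ is homogeneous for some cardinal $\mu\geq 1$. Juh\'asz and van Mill \cite{JVM} conjectured that a homogeneous compactum has cardinality at most $\cont$ as soon as it is $\sigma$-CT, that is, a countable union of countably tight subspaces. They established two cases.

\begin{theorem}[Juh\'asz, van Mill \cite{JVM}]\label{jvm}
A homogeneous compactum has cardinality at most $\cont$ if it is covered either by finitely many countably tight subspaces or by countably many dense countably tight subspaces.
\end{theorem}

Bella and Spadaro \cite{BS} derived Theorem~\ref{jvm} from a bound on the Lindel\"of degree of the $G_\delta$-modification. Carlson \cite{Car18} built the dense case into a cardinal invariant, the weak tightness $wt(X)$, and obtained the following extension of a theorem of Pytkeev \cite{Pyt}. (See Definitions~\ref{pt} and \ref{gk} for the notation.)

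\begin{theorem}[Carlson \cite{Car18}]\label{carlson}
Every space $X$ satisfies $L(X^c_\kappa)\leq 2^{L(X)wt(X)\cdot\kappa}$ for all infinite cardinals $\kappa$.
\end{theorem}

These proofs use density in an essential way. They construct a small set in which \emph{every} member of the cover is dense, so that the whole closure of that set is under control. We give up control of the whole closure. Instead we attach to each point $p$ a single well-behaved point that can stand in for $p$. This leads to the \emph{piecewise tightness} $pt(X)$, which is at most $wt(X)$, and to the following theorem.

\begin{mt}
If $X$ is a space and $\kappa$ is an infinite cardinal, then $L(X^c_\kappa)\leq 2^{L(X)pt(X)\cdot\kappa}$. In particular, if a compactum $X$ is the union of at most $2^\kappa$ arbitrary subspaces of tightness at most $\kappa$, then $L(X_\kappa)\leq 2^\kappa$.
\end{mt}

The gap between $pt(X)$ and $wt(X)$ can be arbitrarily large (Example~\ref{gap}). The second assertion does not extend to all Lindel\"of spaces, even with $X^c_\kappa$ in place of $X_\kappa$ (Example~\ref{T1}).

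There are three applications. First, $|X|\leq 2^{L(X)pt(X)\psi(X)}$ for Hausdorff $X$ (Corollary~\ref{haus}), which improves the corresponding bound of \cite{Car18}.

Second, a power homogeneous compactum covered by $\kappa^+$ subspaces of tightness at most $\kappa$ has cardinality at most $2^\kappa$ (Theorem~\ref{ph}). The case $\kappa=\omega$ contains the Juh\'asz--van Mill conjecture.

Third, $|X|\leq 2^{wt(X)\pi\chi(X)}$ for every power homogeneous compactum (Theorem~\ref{wtph}). Bella and Carlson \cite{BC} proved this for homogeneous compacta. The power homogeneous case was asserted in their preprint, but it is recorded as an open question in \cite{Car21}, where it is proved with a larger invariant $at(X)$ in place of $wt(X)$.

We also show that the number of subspaces in the second application is optimal for $\kappa=\omega$. It is consistent that $2^{\omega_1}>\cont$ while the Cantor cube of weight $\omega_1$ is covered by $\aleph_2$ dense hereditarily separable subspaces (Theorem~\ref{cohen}). Carlson \cite[Question 4.9]{Car18} asked whether weakly countably tight power homogeneous compacta have cardinality at most $\cont$, and Bella and Carlson \cite{BC} asked whether $|X|\leq 2^{wt(X)}$ for homogeneous compacta. Both statements turn out to be independent of ZFC.

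In \S2 we introduce $pt(X)$ and describe it for compacta. The Main Theorem is proved in \S3. Power homogeneous compacta are treated in \S4 and the consistency result in \S5.

Our notation follows \cite{Eng} and \cite{Juh}, and \cite{Kun} for forcing. Spaces are non-empty, and no separation axiom is assumed unless stated. A \emph{compactum} is a compact Hausdorff space. The letters $\kappa,\lambda,\nu$ denote infinite cardinals.

\section{The piecewise tightness.}

For $A\sse X$ write $cl_\lambda A=\bigcup\{\ov{B}:B\in[A]^{\leq\lambda}\}$, and call $A$ \emph{$\lambda$-closed} if $cl_\lambda A=A$. Each set $cl_\lambda A$ is $\lambda$-closed, and so is any intersection of $\lambda$-closed sets. The \emph{$\theta$-closure} $cl_\theta A$ consists of the points $x$ such that $\ov{U}\cap A\neq\es$ for every open $U\ni x$. It is closed, it contains $\ov{A}$, and it equals $\ov{A}$ when $X$ is regular.

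\begin{definition}\label{pt}
A \emph{$(\kappa,\lambda)$-cover} of $X$ is a cover by at most $\lambda$ subspaces, each of tightness at most $\kappa$. The \emph{weak tightness} $wt(X)$ of \cite{Car18} is the least $\kappa$ for which $X$ has a $(\kappa,2^\kappa)$-cover $\scr{C}$ with $cl_{2^\kappa}C=X$ for all $C\in\scr{C}$. The \emph{piecewise tightness} $pt(X)$ is the least $\kappa$ for which $X$ has a $(\kappa,2^\kappa)$-cover $\scr{C}$ with
\[ cl_{2^\kappa}C=cl_\theta C\quad\text{for all }C\in\scr{C}. \tag{$*$}\]
\end{definition}

In either definition, a cover that works for $\kappa$ works for all larger cardinals. Clearly $pt(X)\leq wt(X)\leq t(X)$. Condition $(*)$ is automatic if $X$ is regular and $t(X)\leq 2^\kappa$. We will see that it is also automatic in compacta.

\begin{example}\label{gap}
Let $\mu$ be an uncountable cardinal, let $\sigma\sse\{0,1\}^\mu$ be the set of points of finite support, and let $\mathbf 1$ be the constant function $1$. Form $X$ by attaching to $\sigma\cup\{\mathbf 1\}$ a sequence of new isolated points converging to $\mathbf 1$. Then $X$ is Tychonoff and $\sigma$-compact. As $\sigma$ is countably tight, the two sets $\{\mathbf 1\}$ and $X\setminus\{\mathbf 1\}$ witness $pt(X)=\omega$. If $D$ is dense in $X$ then $\mathbf 1\in\ov{D\cap\sigma}$, but $\mathbf 1$ is not in the closure of fewer than $\mu$ points of $\sigma$. So every dense subspace containing $\mathbf 1$ has tightness at least $\mu$, and $wt(X)\geq\mu$.

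For a compact example take the ordinal space $\cont+1$. Its singletons witness $pt=\omega$. For regular $\nu\leq\cont$, a dense subspace containing the point $\nu$ has tightness at least $\nu$, so $wt=\cont$.
\end{example}

Like de la Vega \cite{DLV} and Bella and Spadaro \cite{BS}, we use elementary submodels; see \cite{Dow}. Given $X$ and a cover $\scr{C}$, a \emph{$\lambda$-model} is an elementary submodel $M$ of a sufficiently large $H(\Theta)$ such that $|M|=\lambda$, $\lambda+1\sse M$, and $X$, its topology, and $\scr{C}$ belong to $M$. Every member of $M$ of cardinality at most $\lambda$ is then a subset of $M$. Any $2^\kappa$ prescribed objects lie in a $2^\kappa$-model $M$ with $[M]^{\leq\kappa}\sse M$.

\begin{lemma}\label{trace}
Let $\scr{C}$ be a $(\kappa,\lambda)$-cover of $X$ and let $M$ be a $\lambda$-model. Then for each $C\in\scr{C}$,
\[ C\cap\ov{M\cap cl_\lambda C}\sse cl_\kappa(X\cap M).\]
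\end{lemma}

\begin{proof}
We have $C\in M$ because $|\scr{C}|\leq\lambda$. If $y\in M\cap cl_\lambda C$, elementarity gives $B\in M\cap[C]^{\leq\lambda}$ with $y\in\ov{B}$, and then $B\sse C\cap M$. Hence $\ov{M\cap cl_\lambda C}\sse\ov{C\cap M}$. Since $t(C)\leq\kappa$, we have $C\cap\ov{C\cap M}\sse cl_\kappa(C\cap M)$.
\end{proof}

In compact spaces a maximality argument takes the place of density.

\begin{lemma}\label{compact}
Let $X$ be compact, let $\scr{C}$ be a $(\kappa,\lambda)$-cover of $X$, and let $M$ be a $\lambda$-model. If $\scr{F}\sse M$ is a family of $\lambda$-closed subsets of $X$ with the finite intersection property, then $\bigcap\scr{F}$ meets $cl_\kappa(X\cap M)$.
\end{lemma}

\begin{proof}
By Zorn's lemma we may take $\scr{F}$ to be maximal among such families. It is then closed under finite intersections, and by elementarity each of its members meets $M$. Compactness gives a point
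\[ r\in\bigcap\{\ov{K\cap M}:K\in\scr{F}\}.\]
Each $K\in\scr{F}$ is $\lambda$-closed and $|M|=\lambda$, so $r\in\bigcap\scr{F}$. Choose $C\in\scr{C}$ with $r\in C$. The set $cl_\lambda C$ is $\lambda$-closed, belongs to $M$, and contains $r$. By maximality it belongs to $\scr{F}$. Thus $r\in C\cap\ov{M\cap cl_\lambda C}$, and Lemma~\ref{trace} applies.
\end{proof}

Sum theorems for the tightness and $\pi$-character of compacta go back to Tkachenko \cite{Tka}. We need two statements of this type, Proposition~\ref{tight} and Lemma~\ref{pichar}. We claim no novelty for them, but we include their short derivations from Lemma~\ref{compact}.

\begin{proposition}\label{tight}
If a compactum $X$ has a $(\kappa,\lambda)$-cover and $\kappa<\lambda$, then $t(X)\leq\lambda$.
\end{proposition}

\begin{proof}
Suppose not. The tightness of a compactum is the supremum of the sizes of its free sequences (Arhangel'ski\u{\i}; see \cite{Juh}), so there is a free sequence $\langle x_\alpha:\alpha<\lambda^+\rangle$. Passing to a closed subspace, we may assume it is dense in $X$. The sets $I_\alpha=\ov{\{x_\beta:\beta<\alpha\}}$ are then clopen and strictly increasing. Their union $I$ is open, and each $I\setminus I_\alpha$ is non-empty and $\lambda$-closed.

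Take a $\lambda$-model $M$ containing the sequence such that the ordinal $\delta=M\cap\lambda^+$ has cofinality $\kappa^+$. As $\kappa^+\leq\lambda$, such an $M$ is obtained as the union of a chain of length $\kappa^+$. By Lemma~\ref{compact} there are $r\in\bigcap_{\alpha<\delta}(I\setminus I_\alpha)$ and $A\in[X\cap M]^{\leq\kappa}$ with $r\in\ov{A}$. Since $I$ is open, $r\in\ov{A\cap I}$. By elementarity each point of $A\cap I$ lies in some $I_\alpha$ with $\alpha<\delta$, so $A\cap I\sse I_\alpha$ for a single $\alpha<\delta$. Then $r\in I_\alpha$, a contradiction.
\end{proof}

Taking $\lambda=2^\kappa$ shows that $(*)$ is automatic in compacta.

\begin{corollary}\label{ptcompact}
A compactum $X$ satisfies $pt(X)\leq\kappa$ if and only if it is the union of at most $2^\kappa$ subspaces of tightness at most $\kappa$.
\end{corollary}

\section{Covers by $G^c_\kappa$-sets.}

\begin{definition}\label{gk}
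A set $G\sse X$ is a \emph{$G_\kappa$-set} if $G=\bigcap\scr{U}$ for some family $\scr{U}$ of at most $\kappa$ open sets. It is a \emph{$G^c_\kappa$-set} if $\scr{U}$ can be chosen so that also $G=\bigcap_{U\in\scr{U}}\ov{U}$. These two classes are bases for topologies on $X$, and the resulting spaces are written $X_\kappa$ and $X^c_\kappa$. For $\kappa=\omega$ we write $X_\delta$ and $X^c_\delta$.
\end{definition}

If $X$ is regular then $X_\kappa=X^c_\kappa$. In a compactum every closed $G_\kappa$-set is a $G^c_\kappa$-set. The following counting argument is well known; see \cite{CPR} and \cite{BS}.

\begin{lemma}\label{small}
If $A\in[X]^{\leq\kappa}$, then every cover of $\ov{A}$ by $G^c_\kappa$-sets of $X$ has a subcover of size at most $2^\kappa$.
\end{lemma}

\begin{proof}
Suppose $x\in\ov{A}\cap G$, where $G=\bigcap_{\xi<\kappa}U_\xi=\bigcap_{\xi<\kappa}\ov{U_\xi}$ with each $U_\xi$ open. Then $x\in\bigcap_{\xi<\kappa}\ov{U_\xi\cap A}\sse G$. There are at most $2^\kappa$ sets of the form $\bigcap_{\xi<\kappa}\ov{A_\xi}$ with all $A_\xi\sse A$. For each one that lies inside a member of the cover, select one such member.
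\end{proof}

The proof of Lemma~\ref{compact} does not carry over to Lindel\"of spaces, as Zorn's lemma does not apply to the countable intersection property. The claim in the next proof replaces it.

\begin{lemma}\label{key}
Suppose $L(X)\leq\kappa$ and $\scr{C}$ witnesses $pt(X)\leq\kappa$. Let $M$ be a $2^\kappa$-model with $[M]^{\leq\kappa}\sse M$. Then for every $p\in X$ there is $r\in cl_\kappa(X\cap M)$ such that every open set $U\in M$ containing $r$ also contains $p$.
\end{lemma}

\begin{proof}
For $x\in X$ let $\scr{F}_x$ be the family of closed sets $K\in M$ with $x\in K$, and let $F_x=\bigcap\scr{F}_x$. The family $\scr{F}_x$ is closed under intersections of at most $\kappa$ members, and $y\in F_x$ implies $F_y\sse F_x$. We must show that $F_p$ meets $cl_\kappa(X\cap M)$. Put
\[\scr{S}=\{C\in\scr{C}:C\cap F_p\neq\es\}.\]

We claim that there is a point $q\in F_p\cap\bigcap_{C\in\scr{S}}cl_\theta C$. If not, then as $L(X)\leq\kappa$ there are $K\in\scr{F}_p$ and $\scr{S}_0\in[\scr{S}]^{\leq\kappa}$ with $K\cap\bigcap_{C\in\scr{S}_0}cl_\theta C=\es$. This says that $K$ is covered by
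\[\scr{V}=\{V:V\text{ is open and }\ov{V}\cap C=\es\text{ for some }C\in\scr{S}_0\}.\]
Since $\scr{S}_0\in[M]^{\leq\kappa}\sse M$, we have $\scr{V}\in M$. Some subfamily of $\scr{V}$ of size at most $\kappa$ covers $K$. By elementarity there is such a subfamily in $M$, and it is a subset of $M$. Hence $p\in V$ for some $V\in\scr{V}\cap M$. Now $\ov{V}\in\scr{F}_p$, so $F_p\sse\ov{V}$, and $F_p$ misses a member of $\scr{S}_0$. This contradicts the definition of $\scr{S}$ and proves the claim.

Each member of $\scr{F}_q$ meets $M$, so any $\kappa$ of the sets $K\cap M$ with $K\in\scr{F}_q$ have a common point. As $L(X)\leq\kappa$, there is a point
\[ r\in\bigcap\{\ov{K\cap M}:K\in\scr{F}_q\}\sse F_q\sse F_p.\]
Choose $C\in\scr{C}$ with $r\in C$. Then $C\in\scr{S}$, so $q\in cl_\theta C$, and therefore $cl_\theta C\in\scr{F}_q$. By $(*)$ we get $r\in\ov{M\cap cl_{2^\kappa}C}$, and Lemma~\ref{trace} gives $r\in cl_\kappa(X\cap M)$.
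\end{proof}

\begin{proof}[Proof of the Main Theorem]
Increasing $\kappa$ only refines the topology of $X^c_\kappa$, so assume $L(X)pt(X)\leq\kappa$. Let $\scr{G}$ be a cover of $X$ by $G^c_\kappa$-sets. Take $\scr{C}$ and $M$ as in Lemma~\ref{key}, with $\scr{G}\in M$. It suffices to show that $\scr{G}\cap M$ covers $X$.

Given $p\in X$, let $r$ be the point supplied by Lemma~\ref{key}, and choose $A\in[X\cap M]^{\leq\kappa}$ with $r\in\ov{A}$. Then $A\in M$. By Lemma~\ref{small} and elementarity, $\ov{A}$ is covered by a subfamily of $\scr{G}$ of size at most $2^\kappa$ that belongs to $M$, and hence is contained in $M$. So $r\in G$ for some $G\in\scr{G}\cap M$. Likewise $G=\bigcap\scr{U}$ for a family $\scr{U}\sse M$ of open sets. Every member of $\scr{U}$ contains $r$, and therefore contains $p$. Thus $p\in G$.

The assertion about compacta now follows from Corollary~\ref{ptcompact}.
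\end{proof}

\begin{corollary}\label{haus}
Every Hausdorff space satisfies $|X|\leq 2^{L(X)pt(X)\psi(X)}$.
\end{corollary}

\begin{proof}
Let $\kappa=L(X)pt(X)\psi(X)$. Since $\psi_c(X)\leq L(X)\psi(X)$, every singleton is a $G^c_\kappa$-set. Hence $|X|\leq L(X^c_\kappa)\leq 2^\kappa$.
\end{proof}

As $(*)$ is automatic in regular spaces of tightness at most $2^\kappa$, we also have the following.

\begin{corollary}\label{regular}
If $X$ is regular, $L(X)\leq\kappa$, $t(X)\leq 2^\kappa$, and $X$ has a $(\kappa,2^\kappa)$-cover, then $L(X_\kappa)\leq 2^\kappa$.
\end{corollary}

\begin{remark}
The proof of Lemma~\ref{key} uses $t(C)\leq\kappa$ and $(*)$ only for $C\in\scr{S}$. Suppose $F_p$ misses $cl_\kappa(X\cap M)$ and $C\in\scr{S}$. For $\alpha<\kappa^+$ we can recursively choose decreasing sets $K_\alpha\in\scr{F}_p$ missing $\ov{\{x_\beta:\beta<\alpha\}}$ and points $x_\alpha\in K_\alpha\cap C\cap M$. These points form a free sequence in $X$. So both conditions may be waived for those $C\in\scr{C}$ that contain no free sequence of $X$ of length $\kappa^+$. In this form the Main Theorem also contains the bound $L(X^c_\kappa)\leq 2^{L(X)F(X)\cdot\kappa}$ in terms of free sequences (see \cite{CPR}), which is the case $\scr{C}=\{X\}$.
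\end{remark}

For general spaces, $(*)$ can be neither deleted nor weakened to $cl_{2^\kappa}C=\ov{C}$.

\begin{example}\label{T1}
There is a Lindel\"of $T_1$ space $X$ with $L(X^c_\delta)>\cont$ that is a countable union of discrete subspaces $C_n$ satisfying $cl_\omega C_n=\ov{C_n}$.

Let $K=\{0,1\}^{\cont^+}$. It is known that $L(K_\delta)>\cont$; see \cite{SS}. Let $X=K\times\omega$, and give $(x,n)$ the basic open neighborhoods
\[ N(x,n,U)=\{(x,n)\}\cup\{(y,m):y\in U\setminus\{x\},\ m<n\},\]
where $U$ is open in $K$ and $x\in U$. This defines a $T_1$ topology in which each $C_n=K\times\{n\}$ is discrete. Every point of $K$ is the limit of a non-trivial sequence, so $cl_\omega C_n=\bigcup_{m\geq n}C_m=\ov{C_n}$.

Given an open cover of $X$ and $n<\omega$, choose for each $x\in K$ a set $N(x,n+1,U_x)$ inside a member of the cover. Finitely many $U_x$ cover $K$, and the corresponding neighborhoods cover all but finitely many points of $C_n$. Hence $X$ is Lindel\"of. Finally, the projection $X\to K$ is a continuous surjection, and preimages of $G^c_\omega$-sets under continuous maps are $G^c_\omega$-sets. So $L(X^c_\delta)\geq L(K_\delta)>\cont$.
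\end{example}

\section{Power homogeneous compacta.}

We begin with two lemmas that do not involve homogeneity. The first extends both the theorem of Juh\'asz and van Mill \cite{JVM} that a $\sigma$-CT compactum has a non-empty $G_\delta$-set inside the closure of a countable set, and its analogue for $wt(X)$ in \cite{BC}.

\begin{lemma}\label{subsep}
Let $\nu\geq\kappa$ and $\lambda=\max\{\nu,\kappa^+\}$. If a compactum $X$ has a $(\kappa,\lambda)$-cover, then there are a non-empty closed $G_\kappa$-set $G$ and $H\in[X]^{\leq\nu}$ with $G\sse\ov{H}$.
\end{lemma}

\begin{proof}
Suppose not. For $\alpha<\kappa^+$ we choose increasing elementary submodels $M_\alpha$ of size $\nu$ and decreasing non-empty closed $G_\kappa$-sets $Z_\alpha$. Let $M_\alpha$ include the earlier models and the set $\nu\cup\{\alpha,\lambda\}\cup\{Z_\beta:\beta<\alpha\}$, and let it contain $X$, its topology, and the cover. The set $Z=X\cap\bigcap_{\beta<\alpha}Z_\beta$ is a non-empty closed $G_\kappa$-set, so by assumption $Z\not\sse\ov{X\cap M_\alpha}$. By regularity there is a non-empty closed $G_\kappa$-set $Z_\alpha\sse Z\setminus\ov{X\cap M_\alpha}$.

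Now $M=\bigcup_{\alpha<\kappa^+}M_\alpha$ is a $\lambda$-model, and $cl_\kappa(X\cap M)\sse\bigcup_{\alpha<\kappa^+}\ov{X\cap M_\alpha}$. So $\bigcap_{\alpha<\kappa^+}Z_\alpha$ misses $cl_\kappa(X\cap M)$, contrary to Lemma~\ref{compact}.
\end{proof}

\begin{lemma}[cf.\ \cite{Tka} and {\cite[Lemma 2.4]{JVM}}]\label{pichar}
If a compactum $X$ has a $(\kappa,\kappa^+)$-cover, then every non-empty closed $F\sse X$ has a point $x$ with $\pi\chi(x,F)\leq\kappa$.
\end{lemma}

\begin{proof}
By a theorem of \v{S}apirovski\u{\i} (see \cite{Juh}), a compactum all of whose points have $\pi$-character at least $\kappa^+$ maps continuously onto $[0,1]^{\kappa^+}$. This cube contains a copy of the product of ordinal spaces $T=(\kappa^++1)^{\kappa^+}$. So if the lemma fails, there are a closed $Y\sse X$ and a continuous surjection $f:Y\to T$.

The space $Y$ inherits a $(\kappa,\kappa^+)$-cover. Let $M$ be a $\kappa^+$-model for $Y$ containing $f$ and a base $\scr{B}$ of $T$ of size $\kappa^+$. For $y\in T$, Lemma~\ref{compact} applied to $\{f^{-1}[\ov{U}]:y\in U\in\scr{B}\}$ gives $r\in cl_\kappa(Y\cap M)$ with $f(r)=y$. Hence $T=cl_\kappa D$, where $D=f[Y\cap M]$.

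Write $D=\{d_\alpha:\alpha<\kappa^+\}$. For each $\alpha<\kappa^+$ let $y(\alpha)<\kappa^+$ be a successor ordinal outside $\{d_\beta(\alpha):\beta<\alpha\}$. Then $y\notin\ov{\{d_\beta:\beta<\alpha\}}$ for every $\alpha$, so $y\notin cl_\kappa D$. This is a contradiction.
\end{proof}

We quote two results on power homogeneous spaces. The first rests on a lemma of Ridderbos.

\begin{lemma}[Carlson {\cite[Lemma 4.2]{Car18}}]\label{phpi}
Let $X$ be a power homogeneous compactum in which every non-empty closed set $F$ has a point $x$ with $\pi\chi(x,F)\leq\kappa$. Then $\pi\chi(X)\leq\kappa$.
\end{lemma}

\begin{lemma}[Ridderbos \cite{Rid}]\label{rid}
Every power homogeneous Hausdorff space satisfies $|X|\leq d(X)^{\pi\chi(X)}$.
\end{lemma}

Write $\pi_j:X^\mu\to X$ for the $j$th projection. Given $g:X^\mu\to X$, say that $B\sse\mu$ \emph{decides $g$ at $s$} if $g(y)=g(s)$ whenever $y\res B=s\res B$. The next lemma is essentially due to Arhangel'ski\u{\i}, van Mill, and Ridderbos \cite{AVR}. We prove it in the form we need.

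\begin{lemma}\label{support}
Let $X$ be Hausdorff with $\pi\chi(X)\leq\kappa$, let $h:X^\mu\to X^\mu$ be a homeomorphism, and let $g=\pi_0\circ h$. For each $S\in[X^\mu]^{\leq\kappa}$ there is $B\in[\mu]^{\leq\kappa}$ that decides $g$ at every point of $\ov{S}$.
\end{lemma}

\begin{proof}
Let $s*_By$ be the point that agrees with $s$ on $B$ and with $y$ off $B$. Then $B$ decides $g$ at $s$ exactly when $g(s*_By)=g(s)$ for all $y$. This is a closed condition on $s$, and it persists when $B$ is enlarged. So it suffices to treat a single point $s$.

For $x\in X$, replace the $0$th coordinate of $h(s)$ by $x$ and apply $h^{-1}$. This defines a continuous $\sigma:X\to X^\mu$ with $g(\sigma(x))=x$ and $\sigma(g(s))=s$. Let $\scr{U}$ be a local $\pi$-base at $g(s)$ with $|\scr{U}|\leq\kappa$. For $U\in\scr{U}$ pick $x_U\in U$. By continuity there is a finite $B_U\sse\mu$ such that $g(y)\in U$ whenever $y\res B_U=\sigma(x_U)\res B_U$. Let $B=\bigcup_{U\in\scr{U}}B_U$.

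Suppose $y\res B=s\res B$. The map $\phi(x)=g(\sigma(x)*_By)$ is continuous, $\phi(g(s))=g(y)$, and $\phi(x_U)\in U$ for all $U\in\scr{U}$. If $g(y)\neq g(s)$, then $g(s)$ has a neighborhood $V$ with $\phi[V]\cap V=\es$. Any $U\in\scr{U}$ with $U\sse V$ gives a contradiction.
\end{proof}

The usual strategy is to spread one good $G_\kappa$-set over the whole space. As explained in \cite{Car21}, this breaks down when that set only lies in the closure of $2^\kappa$ points. Lemma~\ref{key} lets us work instead along the closure of one set of size $\kappa$ at a time.

\begin{proposition}\label{transfer}
Let $X$ be a power homogeneous compactum with $pt(X)\pi\chi(X)\leq\kappa$. If $X$ has a non-empty closed $G_\kappa$-set $G$ with $w(G)\leq 2^\kappa$, then $|X|\leq 2^\kappa$.
\end{proposition}

\begin{proof}
Say that a family $\scr{V}$ of open sets \emph{separates} $Y\sse X$ if for all $r\in Y$ and $p\in X\setminus\{r\}$ some member of $\scr{V}$ contains $r$ but not $p$. There is a family $\scr{W}$ of size at most $2^\kappa$ that separates $G$. Indeed, take at most $\kappa$ open sets with intersection $G$, together with at most $2^\kappa$ open sets whose traces form a base of $G$.

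We claim that for each $A\in[X]^{\leq\kappa}$ some family of size at most $2^\kappa$ separates $\ov{A}$. Let $X^\mu$ be homogeneous, write $\hat x\in X^\mu$ for the constant function with value $x$, and fix $e\in G$. For $z\in\ov{A}$ choose a homeomorphism $h_z$ of $X^\mu$ with $h_z(\hat e)=\hat z$. Put $g_z=\pi_0\circ h_z$ and $\sigma_z(x)=h_z^{-1}(\hat x)$. Then $\sigma_z$ is continuous, $\sigma_z(z)=\hat e$, and $g_z\circ\sigma_z$ is the identity of $X$. Lemma~\ref{support}, applied to $\sigma_z[A]$, gives $B_z\in[\mu]^{\leq\kappa}$ that decides $g_z$ at every point of $\sigma_z[\ov{A}]$. The set
\[ Z_z=\{x\in X:\pi_j(\sigma_z(x))\in G\text{ for all }j\in B_z\}\]
is a closed $G_\kappa$-set containing $z$. By Lemma~\ref{small} there is $E\sse\ov{A}$ with $|E|\leq 2^\kappa$ and $\ov{A}\sse\bigcup_{z\in E}Z_z$. Let
\[\scr{V}=\{(\pi_j\circ\sigma_z)^{-1}[W]:z\in E,\ j\in B_z,\ W\in\scr{W}\},\]
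so that $|\scr{V}|\leq 2^\kappa$. Suppose $r\in\ov{A}$ and every member of $\scr{V}$ containing $r$ contains $p$. Take $z\in E$ with $r\in Z_z$. Since $\scr{W}$ separates $G$, we have $\sigma_z(p)\res B_z=\sigma_z(r)\res B_z$. Since $B_z$ decides $g_z$ at $\sigma_z(r)$, it follows that $p=g_z(\sigma_z(p))=g_z(\sigma_z(r))=r$. This proves the claim.

Now take $M$ as in Lemma~\ref{key}. Let $p\in X$, let $r$ be the point given by that lemma, and choose $A\in[X\cap M]^{\leq\kappa}$ with $r\in\ov{A}$. As $A\in M$, the claim and elementarity give a family $\scr{V}\sse M$ that separates $\ov{A}$. Every member of $\scr{V}$ containing $r$ contains $p$, so $p=r\in\ov{X\cap M}$. Thus $d(X)\leq 2^\kappa$, and Lemma~\ref{rid} gives $|X|\leq(2^\kappa)^\kappa=2^\kappa$.
\end{proof}

\begin{theorem}\label{ph}
If a power homogeneous compactum $X$ is the union of at most $\kappa^+$ subspaces of tightness at most $\kappa$, then $|X|\leq 2^\kappa$. In particular, every $\sigma$-CT power homogeneous compactum has cardinality at most $\cont$.
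\end{theorem}

\begin{proof}
Corollary~\ref{ptcompact} gives $pt(X)\leq\kappa$, and Lemmas~\ref{pichar} and \ref{phpi} give $\pi\chi(X)\leq\kappa$. Lemma~\ref{subsep} with $\nu=\kappa$ provides a non-empty closed $G_\kappa$-set $G\sse\ov{H}$ with $|H|\leq\kappa$. By regularity $w(G)\leq w(\ov{H})\leq 2^\kappa$. Apply Proposition~\ref{transfer}.
\end{proof}

\begin{corollary}\label{gch}
Let $X$ be a power homogeneous compactum with $pt(X)\leq\kappa$. If $2^\kappa=\kappa^+$, or more generally if $2^\kappa=2^\nu=\nu^+$ for some $\nu$, then $|X|\leq 2^\kappa$.
\end{corollary}

\begin{proof}
Here $\nu\geq\kappa$, so $X$ has a $(\nu,\nu^+)$-cover and Theorem~\ref{ph} applies.
\end{proof}

With no assumption on cardinal arithmetic we have the following two improvements of the bound in \cite{BC}.

\begin{theorem}\label{wtph}
Let $X$ be a compactum.
\begin{itemize}
\item[(a)] If $X$ is power homogeneous then $|X|\leq 2^{wt(X)\pi\chi(X)}$.
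\item[(b)] If $X$ is homogeneous then $|X|\leq 2^{pt(X)\pi\chi(X)}$.
\end{itemize}
\end{theorem}

\begin{proof}
In each part let $\kappa$ be the exponent, so that $pt(X)\leq\kappa$. Lemma~\ref{subsep} with $\nu=2^\kappa$ provides a non-empty closed $G_\kappa$-set $G\sse\ov{H}$ with $|H|\leq 2^\kappa$.

(a) Let $\scr{C}$ witness $wt(X)\leq\kappa$ and let $M\supseteq H$ be a $2^\kappa$-model. As $cl_{2^\kappa}C=X$ for all $C\in\scr{C}$, Lemma~\ref{trace} gives $G\sse\ov{X\cap M}=cl_\kappa(X\cap M)$. If $x\in\ov{A}$ and $V$ is an open neighborhood of $x$, then $x\in\ov{A\cap V}\sse\ov{V}$. So, as in \cite{JVM}, the sets $G\cap\ov{A}$ with $A\in[X\cap M]^{\leq\kappa}$ form a network for $G$. Since $G$ is a compactum, $w(G)=nw(G)\leq 2^\kappa$. Apply Proposition~\ref{transfer}.

(b) The images of $G$ under homeomorphisms of $X$ cover $X$. By the Main Theorem at most $2^\kappa$ of them suffice, and the corresponding images of $H$ have dense union. So $d(X)\leq 2^\kappa$, and Lemma~\ref{rid} applies.
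\end{proof}

\section{An independence result.}

We show that, consistently, $\pi\chi(X)$ cannot be removed from Theorem~\ref{wtph}, and $\aleph_1$ cannot be replaced by $\aleph_2$ in the countable case of Theorem~\ref{ph}.

\begin{theorem}\label{cohen}
It is consistent with ZFC that $\aleph_2<\cont<2^{\omega_1}$ and the Cantor cube $\{0,1\}^{\omega_1}$ is the union of $\aleph_2$ dense hereditarily separable subspaces.
\end{theorem}

We will add Cohen reals and group the points of the cube according to their names. The grouping uses the following notion, in which functions are identified with their graphs.

\begin{definition}
A set $P$ of functions from $\omega_1$ to $\mu$ is \emph{tame} if there are no $e_\alpha\in P$ and finite sets $R_\alpha\sse\omega_1\times\mu$, for $\alpha<\omega_1$, such that for every $\alpha$ the set $R_\alpha$ misses $e_\alpha$ but meets $e_\beta$ for all $\beta<\alpha$.
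\end{definition}

The proof of the next lemma uses the familiar device of comparing a function with a chosen representative of its equivalence class, here for all ultrafilters at once.

\begin{lemma}\label{tame}
Assume GCH. For every cardinal $\mu$, the set of all functions from $\omega_1$ to $\mu$ is the union of at most $\aleph_4$ tame sets.
\end{lemma}

\begin{proof}
For each ultrafilter $v$ on $\omega_1$, principal or not, choose a representative from every class of functions modulo $v$. Let $e^v$ be the representative of the class of $e$, and put
\[ c_e(v)=\{i<\omega_1:e(i)=e^v(i)\}\in v.\]
There are $\aleph_3$ ultrafilters on $\omega_1$, so there are at most $\aleph_2^{\aleph_3}=\aleph_4$ functions $c_e$. We show that each set $P=\{e:c_e=c\}$ is tame. Note that two members of $P$ that are equal modulo $v$ agree everywhere on $c(v)$.

Suppose $e_\alpha\in P$ and $R_\alpha$ violate tameness. Passing to a subsequence, write $R_\alpha=\{(i^k_\alpha,\gamma^k_\alpha):k<n\}$ with $n$ fixed. Let $u$ be an ultrafilter on $\omega_1$ containing all co-countable sets. For each $\beta$ the sets
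\[ A^k_\beta=\{\alpha<\omega_1:e_\beta(i^k_\alpha)=\gamma^k_\alpha\},\qquad k<n,\]
cover all $\alpha>\beta$, so one of them belongs to $u$. Hence for some $k<n$ the set $T=\{\beta:A^k_\beta\in u\}$ belongs to $u$.

Let $v$ be the image of $u$ under the map $\alpha\mapsto i^k_\alpha$. If $\beta,\beta'\in T$, then $e_\beta$ and $e_{\beta'}$ agree at $i^k_\alpha$ for all $\alpha\in A^k_\beta\cap A^k_{\beta'}$. So they are equal modulo $v$, and thus agree on $c(v)$. Fix $\beta\in T$. The sets $T$, $A^k_\beta$, and $\{\alpha:i^k_\alpha\in c(v)\}$ belong to $u$, so they have a common element $\alpha$. Then $e_\alpha(i^k_\alpha)=e_\beta(i^k_\alpha)=\gamma^k_\alpha$, although $R_\alpha$ misses $e_\alpha$.
\end{proof}

Let $\mathbb{P}=\mathrm{Fn}(\mu,2)$ and $\mathbb{Q}=\mathrm{Fn}(\omega_1,2)$, and let $g:\mu\to 2$ be $\mathbb{P}$-generic. If $e:\omega_1\to\mu$ is an injection in the ground model, then $g\circ e$ is $\mathbb{Q}$-generic. For a $\mathbb{Q}$-name $\tau$ for a point of $\{0,1\}^{\omega_1}$, let $x(\tau,e)$ be the interpretation of $\tau$ by $g\circ e$. For $p\in\mathbb{P}$ and a finite partial function $\varepsilon$ from $\omega_1$ to $2$, we have the standard equivalence
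\[ p\Vdash_{\mathbb{P}}\varepsilon\sse x(\tau,e)\iff p\circ e\Vdash_{\mathbb{Q}}\varepsilon\sse\tau. \tag{$\dagger$}\]
The next proof adapts the usual argument, by copying conditions, that Cohen forcing produces hereditarily separable spaces.

\begin{lemma}\label{hs}
Let $\tau$ be as above and let $P$ be a tame set of injections from $\omega_1$ to $\mu$. Then $\mathbb{P}$ forces that $C(\tau,P)=\{x(\tau,e):e\in P\}$ is hereditarily separable.
\end{lemma}

\begin{proof}
A space that is not hereditarily separable contains a left-separated sequence of length $\omega_1$. So if the lemma fails, there are a condition $p$ and names $\dot e_\alpha$ for members of $P$ and $\dot\varepsilon_\alpha$ for finite partial functions such that $p$ forces
\[\dot\varepsilon_\alpha\sse x(\tau,\dot e_\alpha)\text{ for all }\alpha<\omega_1,\qquad \dot\varepsilon_\alpha\not\sse x(\tau,\dot e_\beta)\text{ for all }\beta<\alpha<\omega_1.\]
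Choose $p_\alpha\leq p$ deciding $\dot e_\alpha$ and $\dot\varepsilon_\alpha$ to be $e_\alpha$ and $\varepsilon_\alpha$. By $(\dagger)$, the condition $q_\alpha=p_\alpha\circ e_\alpha$ forces $\varepsilon_\alpha\sse\tau$. By the $\Delta$-system lemma there is an uncountable $J\sse\omega_1$ such that the $p_\alpha$ with $\alpha\in J$ are pairwise compatible, and so are the $q_\alpha$ with $\alpha\in J$.

The finite set
\[ R_\alpha=\{(i,\gamma)\in\dom q_\alpha\times\dom p_\alpha:q_\alpha(i)\neq p_\alpha(\gamma)\}\]
misses $e_\alpha$. As $P$ is tame, there are $\beta<\alpha$ in $J$ such that $R_\alpha$ also misses $e_\beta$. This means that $s=q_\alpha\circ e_\beta^{-1}\in\mathbb{P}$ is compatible with $p_\alpha$. It is compatible with $p_\beta$ as well, because $q_\alpha$ is compatible with $q_\beta=p_\beta\circ e_\beta$. So $p'=p_\alpha\cup p_\beta\cup s$ is a condition, and $p'\circ e_\beta\supseteq q_\alpha$. By $(\dagger)$, $p'$ forces $\dot\varepsilon_\alpha\sse x(\tau,\dot e_\beta)$. This contradicts $p'\leq p$.
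\end{proof}

\begin{proof}[Proof of Theorem~\ref{cohen}]
Start with a model of GCH and let $\mu=\aleph_{\omega_1}$. By Lemma~\ref{tame}, the set of injections from $\omega_1$ to $\mu$ is the union of a family $\scr{P}$ of at most $\aleph_4$ tame sets. Collapse $\aleph_4$ to $\aleph_2$ with conditions of size at most $\aleph_1$. This forcing has size $\aleph_4$ and adds no $\omega_1$-sequences of ground model sets. So in the extension $V_1$ the members of $\scr{P}$ are still tame and still cover all the injections. Moreover, in $V_1$ we have $|\scr{P}|\leq\aleph_2=2^{\omega_1}$, and $\mu$ is a cardinal above $\aleph_2$ of cofinality $\omega_1$ with $\mu^\omega=\mu$.

Let $g$ be $\mathrm{Fn}(\mu,2)$-generic over $V_1$. In $V_1[g]$ we have $\cont=\mu$, and K\"onig's theorem gives $2^{\omega_1}=\cont^{\omega_1}>\cont$.

By the countable chain condition, each point of $\{0,1\}^{\omega_1}$ lies in $V_1[g\circ e]$ for some injection $e:\omega_1\to\mu$ in $V_1$. Identifying sets with their characteristic functions, the point equals $x(\tau,e)$ for a nice $\mathbb{Q}$-name $\tau\in V_1$ for a subset of $\omega_1$. In $V_1$ there are only $2^{\omega_1}=\aleph_2$ such names. Hence the sets $C(\tau,P)$ with $P\in\scr{P}$ form a cover of the cube of size at most $\aleph_2$, and they are hereditarily separable by Lemma~\ref{hs}. Finally, the cube has a countable dense subset $D$, and each $C(\tau,P)\cup D$ is dense and hereditarily separable.
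\end{proof}

\begin{corollary}
Each of the following statements is independent of ZFC, whether it is read for homogeneous or for power homogeneous compacta $X$.
\begin{itemize}
\item[(a)] If $wt(X)=\omega$ then $|X|\leq\cont$.
\item[(b)] $|X|\leq 2^{wt(X)}$.
\end{itemize}
\end{corollary}

\begin{proof}
Both hold under GCH by Corollary~\ref{gch}. In the model of Theorem~\ref{cohen}, let $X$ be the compact group $\{0,1\}^{\omega_1}$. Each of the $\aleph_2<\cont$ subspaces $C$ is hereditarily separable, hence countably tight. Being dense and separable, it satisfies $cl_\omega C=X$. So $wt(X)=\omega$, while $|X|>\cont$.
\end{proof}

Two questions are left open. Condition $(*)$ is superfluous for compacta and necessary for $T_1$ spaces. For regular spaces we have removed it only under the tightness assumption of Corollary~\ref{regular}.

\begin{question}
If a regular Lindel\"of space $X$ is the union of at most $\cont$ countably tight subspaces, must $L(X_\delta)\leq\cont$?
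\end{question}

We also do not know whether the two parts of Theorem~\ref{wtph} have a common generalization in ZFC. Under GCH they do, by Corollary~\ref{gch}.

\begin{question}
Does $|X|\leq 2^{pt(X)\pi\chi(X)}$ hold for every power homogeneous compactum $X$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AVR} A.V. Arhangel'ski\u{\i}, J. van Mill, and G.J. Ridderbos, \emph{A new bound on the cardinality of power homogeneous compacta}, Houston J. Math. \textbf{33} (2007), 781--793.

\bibitem{BC} A. Bella and N. Carlson, \emph{On weakening tightness to weak tightness}, Monatsh. Math. (2020), doi:10.1007/s00605-020-01403-w; preprint arXiv:1901.04887.

\bibitem{BS} A. Bella and S. Spadaro, \emph{Cardinal invariants for the $G_\delta$ topology}, arXiv:1707.04871.

\bibitem{Car18} N. Carlson, \emph{On the weak tightness, Hausdorff spaces, and power homogeneous compacta}, arXiv:1709.07998.

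\bibitem{Car21} N. Carlson, \emph{Power homogeneous compacta and variations on tightness}, arXiv:2104.01273.

\bibitem{CPR} N. Carlson, J. Porter, and G.J. Ridderbos, \emph{On cardinality bounds for homogeneous spaces and the $G_\kappa$-modification of a space}, Topology Appl. \textbf{159} (2012).

\bibitem{Dow} A. Dow, \emph{An introduction to applications of elementary submodels to topology}, Topology Proc. \textbf{13} (1988), 17--72.

\bibitem{Eng} R. Engelking, \emph{General Topology}, Heldermann Verlag, Berlin, 1989.

\bibitem{Juh} I. Juh\'asz, \emph{Cardinal Functions in Topology---Ten Years Later}, Mathematical Centre Tracts 123, Amsterdam, 1980.

\bibitem{JVM} I. Juh\'asz and J. van Mill, \emph{On $\sigma$-countably tight spaces}, Proc. Amer. Math. Soc. \textbf{146} (2018), 429--437.

\bibitem{Kun} K. Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, Amsterdam, 1980.

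\bibitem{Pyt} E.G. Pytkeev, \emph{About the $G_\lambda$-topology and the power of some families of subsets on compacta}, Topology and Applications (Eger, 1983), Colloq. Math. Soc. J\'anos Bolyai 41, 1985, 517--522.

\bibitem{Rid} G.J. Ridderbos, \emph{On the cardinality of power homogeneous Hausdorff spaces}, Fund. Math. \textbf{192} (2006), 255--266.

\bibitem{SS} S. Spadaro and P. Szeptycki, \emph{$G_\delta$ covers of compact spaces}, arXiv:1605.05630.

\bibitem{Tka} M.G. Tkachenko, \emph{Sum theorems for the tightness and $\pi$-character in the class of compact spaces}, Comment. Math. Univ. Carolin. \textbf{24} (1983), 51--62.

\bibitem{DLV} R. de la Vega, \emph{A new bound on the cardinality of homogeneous compacta}, Topology Appl. \textbf{153} (2006), 2118--2123.

\end{thebibliography}

\end{document}
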